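\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{Bounded Slowdown for Series-Parallel Extensions of Task Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\paragraph{Context}
A parallel computation can be described by a task graph: a finite set of tasks with durations, partially ordered by their dependencies. Its \emph{span}, the largest total duration of a chain, is its running time on unlimited processors. Nested fork-join programs express only the \emph{series-parallel} task graphs. To write any other graph in this form without splitting its tasks, one must add dependencies, and the span may grow. The factor by which it grows is the \emph{slowdown}.

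In 2001 Salamon \cite{Salamon} conjectured that the slowdown can be bounded by an absolute constant when the durations are known. This is the \emph{weak bounded slowdown conjecture}. Salamon and Galpin \cite{SG} conjectured that the constant is $4/3$. They also formulated the \emph{workload-independent hypothesis}, that some constant suffices even when the dependencies are added before the durations are known. We settle these three statements: the first is true and the other two are false.

\paragraph{Approach}
We label each task with the interval of time during which it runs under maximal parallelism, and then forget the graph. If every label is shrunk to a member of a fixed nested family of intervals, the resulting order is series-parallel, and the slowdown is at most the worst shrinking factor. Conversely, a good series-parallel extension of a suitable graph yields a good nested family. We limit the quality of such families by comparing the weight of the intervals that they must serve with the entropy of their splits.

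For unknown durations we study the square grid. We show that, around any task, a series-parallel extension can keep much parallelism in only one direction per scale. Averaging over directions gives a large set of independent tasks that the extension runs in sequence.

\paragraph{Contributions}
Let $\kappa$ be the best slowdown that can be guaranteed for all task graphs with known durations. We prove (Theorems~\ref{t:upper} and~\ref{t:lower}) that
\[ 3.45 < c_0 \le \kappa \le 11/3 < 3.67, \]
where $c_0=3.457\ldots$ is the solution of $c^c=8(c-1)^{c-1}$. The upper bound is achieved in polynomial time. This gives a constant-factor approximation of the series-parallel extension of minimum span, and we show that any factor below $7/6$ is NP-hard (Theorem~\ref{t:hard}).

Let $\sigma(n)$ be the best slowdown that can be guaranteed for $n$ tasks with unknown durations. We prove (Theorems~\ref{t:sqrt} and~\ref{t:grid}) that
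\[ \sqrt n\cdot 2^{-O((\log n)^{2/3})} \le \sigma(n) \le \sqrt{2n}. \]
The lower bound also holds for randomized constructions. We do not determine the exact value of $\kappa$, nor the lower-order factor in $\sigma(n)=n^{1/2-o(1)}$.

\paragraph{Related Work}
Van Gemund \cite{vanGemund} conjectured that slowdown $2$ is achievable without knowledge of the durations, and the loss incurred in practice was studied in \cite{GGC}. Salamon and Galpin \cite{SG} refuted this conjecture with a graph of $24$ tasks that forces a slowdown arbitrarily close to $3$. Particular conversions, such as putting a barrier after each level, were known to have unbounded slowdown \cite{SG,SG10}. Our lower bound applies to every conversion.

For known durations, the best bounds we are aware of are the lower bound $4/3$ \cite{Salamon} and an upper bound equal to the ratio of the longest duration to the shortest \cite{SG}. This ratio can be exponential in the size of the input, and accordingly \cite{SG} places the optimisation problem only in exp-APX.

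Classifying tasks by the position of their earliest execution intervals in a dyadic subdivision of time is a known scheduling technique. It gives logarithmic guarantees under resource constraints in the work of Augustine, Banerjee and Irani \cite{ABI} and of Perotin, Sun and Raghavan \cite{PSR}. Section~\ref{s:upper} uses this idea with a different assignment rule and an uneven subdivision. The resulting extremal question is related to the interval-splitting problems of de Bruijn and Erd\H{o}s \cite{dBE}.

\section{Task Graphs and Series-Parallel Extensions}

We use the model of \cite{SG}, where task graphs are called activity networks and the span is called the makespan.

\begin{definition}[Task Graphs and Span]
A \emph{task graph} $G$ is a finite nonempty set $V$ of tasks with a strict partial order $<_G$. A \emph{workload} is a function $t:V\to(0,\infty)$. The \emph{span} $T(G,t)$ is the maximum of $\sum_{v\in C}t(v)$ over the chains $C$ of $G$. A task graph $H$ on the same set is an \emph{extension} of $G$ if $u<_Gv$ implies $u<_Hv$.
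\end{definition}

\begin{definition}[Series-Parallel Graphs]
The \emph{parallel composition} $H_1\parallel H_2$ of two disjoint task graphs is their disjoint union. The \emph{series composition} $H_1;H_2$ also puts every task of $H_1$ before every task of $H_2$. A task graph is \emph{series-parallel} (SP) if it can be built from single tasks by these two operations.
\end{definition}

Spans combine by maximum under parallel composition and by sum under series composition. The restriction of an SP graph to a nonempty subset is SP. If $G$ has at least two tasks and its comparability graph is connected, then every SP extension of $G$ is a series composition.

For each SP graph we fix a binary tree describing its construction, with the tasks as leaves. We write $u\wedge v$ for the lowest common ancestor of $u$ and $v$. Distinct tasks $u,v$ are incomparable exactly when $u\wedge v$ is a parallel node. We will need two consequences, the second of which is classical \cite{VTL}.

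\begin{lemma}[Incomparable Tasks]
\label{l:lca}
Let $H$ be series-parallel.
\begin{enumerate}
\item If $u$ is incomparable with $v$ and with $w$, and $v,w$ are comparable, then $u\wedge v=u\wedge w$.
\item The comparability graph of $H$ has no induced path on four vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For Point~1, both nodes are parallel ancestors of $u$. If they were distinct, the higher one would be $v\wedge w$, and $v,w$ would be incomparable.

For Point~2, let $u_1u_2u_3u_4$ be an induced path. Point~1 gives $u_1\wedge u_3=u_1\wedge u_4=u_2\wedge u_4$. This parallel node has $u_1,u_2$ under one child and $u_3,u_4$ under the other. Hence $u_2$ and $u_3$ are incomparable, a contradiction.
\end{proof}

\begin{definition}[Slowdown]
With $H$ ranging over the SP extensions of $G$, we set
\[ \kappa=\sup_{G,t}\ \min_H\frac{T(H,t)}{T(G,t)},\qquad
\sigma(G)=\min_H\ \sup_t\frac{T(H,t)}{T(G,t)}. \]
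We write $\sigma(n)$ for the maximum of $\sigma(G)$ over the graphs with $n$ tasks.
\end{definition}

The three statements of the introduction are $\kappa<\infty$, $\kappa\le4/3$ and $\sup_n\sigma(n)<\infty$.

\section{Time Cells and Upper Bound}
\label{s:upper}

\subsection{Cells}

Fix $T>0$. We want a nested family of subintervals of $[0,T]$ such that every interval $I$ contains a member of length close to $|I|$. Repeated halving loses a factor $4$, because the pieces on the two sides of a cut shrink simultaneously. The following subdivision makes them shrink in turn. Put $a=35/67$ and $b=32/67$.

\begin{definition}[Cells]
\emph{Cells} are closed intervals, each with a kind $\mathsf P$ or $\mathsf Q$. The root cell $[0,T]$ has depth $0$ and kind $\mathsf P$. Every cell is cut into a \emph{long} child and a \emph{short} child, as follows.
\begin{itemize}
\item The proportions are $(a,b)$ for a cell of kind $\mathsf P$, and $(4/7,3/7)$ for a cell of kind $\mathsf Q$.
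\item The short child of a cell of kind $\mathsf P$ has kind $\mathsf Q$. All other children have kind $\mathsf P$.
\item A cell of even depth has its long child on the left, and a cell of odd depth has it on the right.
\end{itemize}
\end{definition}

\begin{lemma}[Large Cells]
\label{l:cells}
Every closed interval $I\subseteq[0,T]$ of positive length contains a cell of length at least $3|I|/11$.
\end{lemma}

\begin{proof}
Let $C$ be the smallest cell containing $I$. Its cut point $w$ lies in the interior of $I$. Let $X_1\supset X_2\supset\cdots$ be the cells with endpoint $w$ inside the long child $X_1$ of $C$, and let $Y_1\supset Y_2\supset\cdots$ be those inside the short child $Y_1$.

Since the orientation alternates, $X_2,X_3,X_4,\dots$ are long, short, long, and so on, while $Y_2,Y_3,Y_4,\dots$ are short, long, short, and so on. Following the kinds, we find that the ratios $|X_{i+1}|/|X_i|$ are
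\[ a,\ b,\ 4/7,\ b,\ 4/7,\ \dots \]
On the other side of $w$ there are two cases.
\begin{itemize}
\item If $C$ has kind $\mathsf P$, then $|Y_1|/|X_1|=32/35$, and the ratios $|Y_{i+1}|/|Y_i|$ are $3/7,\ a,\ b,\ 4/7,\ b,\ 4/7,\dots$
\item If $C$ has kind $\mathsf Q$, then $|Y_1|/|X_1|=3/4$, and the ratios $|Y_{i+1}|/|Y_i|$ are $b,\ 4/7,\ b,\ 4/7,\dots$
\end{itemize}
Let $Z_1,Z_2,\dots$ be the sequence $X_1,Y_1,X_2,Y_2,\dots$, and put $q_k=(|Z_k|+|Z_{k+1}|)/|Z_{k+2}|$. For $k\ge5$ we have $|Z_{k+4}|=(4b/7)|Z_k|$, hence $q_{k+4}=q_k$. The first eight values, rounded upwards, are:
\[
\begin{array}{c|cccccccc}
\text{kind of }C&q_1&q_2&q_3&q_4&q_5&q_6&q_7&q_8\\\hline
\mathsf P&3.6645&3.6666&3.6643&3.1332&3.1858&3.5521&3.5295&2.9690\\
\mathsf Q&3.3500&3.5521&3.5295&2.9690&3.1858&3.5521&3.5295&2.9690
\end{array}
\]
The three largest are exactly $4489/1225$, $7861/2144$ and $1005469/274400$. Thus $q_k<11/3$ for all $k$.

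Let $Z_k$ be the first cell of the sequence that is contained in $I$. It exists because $w$ is interior to $I$. If $k\le2$, then $|I|\le|C|\le\frac73|Z_k|$. Otherwise $Z_{k-2}$ and $Z_{k-1}$ extend from $w$ in opposite directions, and neither is contained in $I$. So $I$ lies in their union, and $|I|\le q_{k-2}|Z_k|$.
\end{proof}

\subsection{Slowdown Bound}

\begin{theorem}[Bounded Slowdown]
\label{t:upper}
For every task graph $G$ and workload $t$, there is an SP extension $H$ with $T(H,t)\le\frac{11}{3}T(G,t)$. For rational workloads it can be computed in polynomial time.
\end{theorem}

\begin{proof}
Put $T=T(G,t)$. Let $e_v$ be the largest duration of a chain ending with $v$, and let $I_v=[e_v-t(v),e_v]\subseteq[0,T]$. If $u<_Gv$, then $I_v$ starts no earlier than $I_u$ ends. By Lemma~\ref{l:cells}, choose a cell $C_v\subseteq I_v$ with $t(v)\le\frac{11}3|C_v|$. Declare $u<_Hv$ when $C_v$ starts no earlier than $C_u$ ends. This is a strict partial order extending $G$.

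For a cell $C$, let $H_C$ be the restriction of $H$ to the tasks $v$ with $C_v\subseteq C$. Let $C'$ and $C''$ be the left and right children of $C$, and let $v_1,\dots,v_j$ be the tasks whose cell is exactly $C$. Then, omitting empty parts,
\[ H_C=v_1\parallel\cdots\parallel v_j\parallel(H_{C'};H_{C''}). \]
Only finitely many cells are used, so induction from the deepest one shows that $H$ is SP. The cells along a chain of $H$ have disjoint interiors, so the duration of the chain is at most $\frac{11}3T$.

Finally, a cell of depth $d$ has length at most $(4/7)^dT$. The proof of Lemma~\ref{l:cells} therefore finds $C_v$ after visiting $O(1+\log(T/t(v)))$ cells, whose endpoints have polynomial bit length.
\end{proof}

The guarantee also holds task by task. The cells of a chain ending with $v$ lie in $[0,e_v]$, so $v$ completes in $H$ by time $\frac{11}{3}e_v$.

\section{Laminar Families and Lower Bound}
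\label{s:lower}

We now show that no construction does much better. Put $F(x)=x\ln x$. The function $F(c)-F(c-1)$ is increasing for $c>1$, and we define $c_0$ by
\[ F(c_0)-F(c_0-1)=\ln 8. \]
Evaluation at the two endpoints gives $3.45<c_0<3.46$.

\begin{definition}[The Graph of All Intervals]
The tasks of $G_N$ are the intervals $[x,y]$ with integers $0\le x<y\le N$. The task $[x,y]$ has duration $y-x$, and it precedes $[x',y']$ when $y\le x'$. The span of $G_N$ is $N$.
\end{definition}

\begin{definition}[Coverings]
An \emph{integer interval} is a closed interval of positive length with integer endpoints. A family of intervals is \emph{laminar} if any two members are nested or have disjoint interiors. A \emph{$c$-covering} of $[0,m]$ is a laminar family of integer intervals in $[0,m]$ such that every integer interval $I\subseteq[0,m]$ contains a member $K$ with $|I|\le c(|K|+2)$.
\end{definition}

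\subsection{Intermediate Lemmas}

An extension of $G_N$ may delay some parts of the time axis more than others. We first find a part on which the delay is uniformly bounded, and extract a covering from it.

\begin{lemma}[From Extensions to Coverings]
\label{l:covering}
Let $0<c<c'$ and let $m\ge2$ be an integer. There is an $N$ such that, if $G_N$ has an SP extension of span at most $cN$, then $[0,m]$ has a $c'$-covering.
\end{lemma}

\begin{proof}
Take $N=m^r$ with an integer $r>1+cm/(c'-c)$, and let $H$ be such an extension. Run every task as early as $H$ allows. Let $f(x)$ be the latest completion time of a task contained in $[0,x]$, with $f(0)=0$. Then $f$ is nondecreasing and $f(N)\le cN$. The task $[x,y]$ runs within $[f(x),f(y)]$, since it follows all tasks contained in $[0,x]$.

Call $(f(y)-f(x))/(y-x)$ the \emph{slope} of $[x,y]$. Start with $[0,N]$ and cut the current interval, whose slope is at most $c$, into $m$ equal parts. If some part has slope above $c'$, then by averaging another part has slope at least $(c'-c)/m$ below that of the current interval, and we continue with that part. Slopes are nonnegative, so we continue at most $cm/(c'-c)$ times. We obtain integers $x_i=x_0+id$, for $0\le i\le m$, with $d\ge1$ and
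\[ f(x_{i+1})-f(x_i)\le c'd\qquad(0\le i<m). \]

Identify each integer interval $[i,j]\subseteq[0,m]$ with the task $[x_i,x_j]$. The \emph{units} $U_i=[i,i+1]$ form a chain. Let $I$ be an integer interval that is not a unit. There are $p\le q$ such that $U_i<_HI$ exactly for $i<p$, and $I<_HU_i$ exactly for $i\ge q$. Put $K(I)=[p,q]$. Its units are those incomparable with $I$ in $H$, and $K(I)\subseteq I$ because $H$ extends $G_N$.

The task $I$ starts no earlier than $f(x_{\max(p-1,0)})$ and ends no later than $f(x_{\min(q+1,m)})$. Its duration is $d|I|$, so
\[ |I|\le c'(|K(I)|+2). \]
Take as our family all the units and all the $K(I)$ of positive length. If $K(I)$ is a point, any unit in $I$ gives the required inequality. A unit serves for itself, since necessarily $c\ge1$.

It remains to check laminarity. Suppose that $K(I)$ and $K(J)$ overlap without being nested. Choose a unit $u$ in $K(I)$ only, a unit $v$ in both, and a unit $w$ in $K(J)$ only. If $I$ and $J$ are incomparable in $H$, then $I,w,u,J$ is an induced path of the comparability graph. If they are comparable, then $I,J,u,v$ is one. Both cases contradict Lemma~\ref{l:lca}.
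\end{proof}

The second lemma is analytic. For $u,v\ge0$ and $0\le r\le c_0-1$, define
\[ A(u,v)=\int_0^u\!\!\int_0^v\frac{dy\,dx}{1+x+y},\qquad
W(r)=A(r,c_0-1-r)=F(c_0)-F(1+r)-F(c_0-r). \]

\begin{lemma}[Splitting Inequality]
\label{l:split}
Let $0<\beta\le1$, and let $r_1,r_2\in[0,c_0-1]$ satisfy $r_1\le\beta$ and $r_2\le1/\beta$. Then
\[ W(r_1)+\beta\,W(r_2)\le F(1+\beta)-F(\beta). \]
\end{lemma}

\begin{proof}
We have $W(0)=0$, $W(1)=\ln2$ and
\[ W'(r)=\ln\frac{c_0-r}{1+r},\qquad
W''(r)=-\frac1{1+r}-\frac1{c_0-r}\le-\frac4{c_0+1}<-0.88. \]
Thus $W'(0)<1.25$, and $\gamma=W'(1)$ lies in $(0,0.21)$. In particular $W$ increases on $[0,1]$, so we may assume $r_1=\beta$. Taylor's formula gives
\begin{align}
W(r)&\le\ln2+\gamma(r-1)-0.44(r-1)^2<0.72,\label{e:one}\\
W(r)&\le1.25\,r-0.44\,r^2.\label{e:zero}
\end{align}
\begin{itemize}
\item \textbf{Case} $\beta\ge3/5$. Apply (\ref{e:one}) to both terms. Since $\beta(r_2-1)\le1-\beta$, the linear terms have a nonpositive sum, and
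\[ W(\beta)+\beta W(r_2)\le(1+\beta)\ln2-0.44(1-\beta)^2. \]
Put $z=(1-\beta)/(1+\beta)$. The power series of the binary entropy gives
\[ \frac{F(1+\beta)-F(\beta)}{1+\beta}=\ln2-\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}\ge(1-z^2)\ln2. \]
So $F(1+\beta)-F(\beta)\ge(1+\beta)\ln2-\frac{\ln2}{1+\beta}(1-\beta)^2$, and $\ln2/1.6<0.44$.

\item \textbf{Case} $\beta\le3/5$. By (\ref{e:one}) and (\ref{e:zero}), the left side is at most $\beta(1.97-0.44\beta)$. Since $F(1+\beta)\ge\beta+\beta^2/2-\beta^3/6$, the right side is at least $\beta(\ln(1/\beta)+1+0.4\beta)$. It suffices that $\ln(1/\beta)+0.84\beta\ge0.97$. This expression decreases on $(0,1]$ and exceeds $1.01$ at $\beta=3/5$.\qedhere
\end{itemize}
\end{proof}

\subsection{Entropy of a Covering}

We give the real interval $[s,e]$ the weight $1/(e-s)$, so that all scales contribute equally, and charge it to the largest member of the covering that it contains. Lemma~\ref{l:split} bounds the charge of two siblings by the entropy of the split that creates them.

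\begin{lemma}[Nonexistence of Coverings]
\label{l:entropy}
If $0<c'<c_0$ and $m$ is large enough, then $[0,m]$ has no $c'$-covering.
\end{lemma}

\begin{proof}
Suppose that a covering exists. By adding $[0,m]$, the units, and unions of consecutive siblings, we may assume that it is a binary tree with root $[0,m]$ and unit leaves, in which every other node is the union of its two children, as is the root. Order the nodes totally by length, breaking ties arbitrarily.

For reals $0<s<e<m$ with $e-s\ge3$, let $M(s,e)$ be the largest node contained in $[s,e]$. It is not the root. As $[s,e]$ contains an integer interval of length at least $e-s-2$, we have
\[ e-s\le c'(|M(s,e)|+2)+2. \]
Fix $\delta>0$ with $c'<c_0-\delta$. There is then a constant $\lambda\ge3$, independent of $m$, such that
\begin{equation}
\label{e:window}
e-s\le(c_0-\delta)\,|M(s,e)|\quad\text{on}\quad\Omega=\{(s,e):0<s<e<m,\ e-s\ge\lambda\}.
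\end{equation}
Let $\mu$ be the measure $ds\,de/(e-s)$. For $m>\lambda$,
\begin{equation}
\label{e:total}
\mu(\Omega)=\int_\lambda^m\frac{m-h}{h}\,dh\ge m\ln m-m(1+\ln\lambda).
\end{equation}

For a node $M=[p,q]$ other than the root, let $\Omega_M$ be the set of pairs of $\Omega$ with $M(s,e)=M$. We claim that if two intervals belong to $\Omega_M$, then so does their union. Suppose that the union contains a node $M'$ larger than $M$. If $M'$ lies to the left or to the right of $M$, it is contained in one of the two intervals. Otherwise $M'$ contains the parent of $M$. This parent extends $M$ on one side only, so it too is contained in one of the two intervals. Both cases contradict the definition of $\Omega_M$, and the claim follows.

Assume that $\Omega_M$ is nonempty, and consider the suprema of $(p-s)/|M|$ and of $(e-q)/|M|$ over it. Call $r_M$ the one on the side of the sibling of $M$, and $r'_M$ the other. The claim and (\ref{e:window}) give
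\[ r_M+r'_M\le c_0-1-\delta. \]
Moreover $r_M|M|$ is at most the length of the sibling, since no interval of $\Omega_M$ contains the parent. Integrating over the rectangle given by the two suprema, we get
\[ \mu(\Omega_M)\le|M|\,A(r_M,\,c_0-1-r_M-\delta). \]
In the integral defining $W(r)$, the integrand lies between $1/c_0$ and $1$. So shortening the second side by $\delta$ removes at least $\delta r/c_0$, whereas $W(r)\le r(c_0-1)$. As $c_0(c_0-1)<9$, it follows that
\[ \mu(\Omega_M)\le(1-\delta/9)\,|M|\,W(r_M). \]
If $\Omega_M$ is empty, this holds with $r_M=0$.

Now let $P$ have children $M_1,M_2$ with $|M_2|=\beta|M_1|$ and $\beta\le1$. Then $r_{M_1}\le\beta$ and $r_{M_2}\le1/\beta$, so Lemma~\ref{l:split} yields
\begin{align*}
\mu(\Omega_{M_1})+\mu(\Omega_{M_2})&\le(1-\delta/9)\,|M_1|\,\bigl(F(1+\beta)-F(\beta)\bigr)\\
&=(1-\delta/9)\bigl(F(|P|)-F(|M_1|)-F(|M_2|)\bigr).
\end{align*}
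The sum over all internal nodes $P$ telescopes, and $F(1)=0$. Hence $\mu(\Omega)\le(1-\delta/9)\,m\ln m$, which contradicts (\ref{e:total}) for large $m$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}[Unavoidable Slowdown]
\label{t:lower}
For every $0<c<c_0$ there is an $N$ such that every SP extension of $G_N$ has span greater than $cN$. Hence $\kappa\ge c_0>3.45$.
\end{theorem}

\begin{proof}
Choose $c'\in(c,c_0)$, then $m$ by Lemma~\ref{l:entropy}, and then $N$ by Lemma~\ref{l:covering}.
\end{proof}

\section{Example}

The graphs given by Theorem~\ref{t:lower} are very large, but six tasks are enough to exceed $4/3$. Take $a_1,a_2,a_3$ with durations $1,2,3$ and $b_1,b_2,b_3$ with durations $3,2,1$, and let $a_i<b_j$ when $i\le j$. The span is $4$. The comparability graph is connected, so every SP extension has the form $H_1;H_2$. We check that its span is at least $6$.
\begin{itemize}
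\item \textbf{Case} $H_1=\{a_1\}$. The tasks $b_2,a_2,b_3,a_3$ of $H_2$ form an induced path in the original graph. By Lemma~\ref{l:lca}, one of the pairs $a_2a_3$, $b_2b_3$, $a_3b_2$ becomes comparable. Then $\{a_2,a_3\}$, $\{a_2,b_2,b_3\}$ or $\{a_3,b_2\}$ is a chain of duration $5$ in $H_2$.
\item \textbf{Case} $H_2=\{b_3\}$. This is symmetric.
\item Otherwise each part contains a task of duration at least $2$. If some chain $a_i<b_i$ lies within one part, the span is at least $4+2$. If none does, then $a_3\in H_1$ and $b_1\in H_2$, and the span is at least $3+3$.
\end{itemize}

On this graph, the construction of Theorem~\ref{t:upper} first cuts $[0,4]$ at $140/67$. The $a_i$ receive nested cells to the left of the cut, and the $b_j$ nested cells to its right. The result is $(a_1\parallel a_2\parallel a_3);(b_1\parallel b_2\parallel b_3)$, which has the optimal slowdown $3/2$.

\section{Unknown Durations}

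We now require a single extension to work for all workloads. For an extension $H$ of $G$, let $\omega(G,H)$ be the largest size of a set that is an antichain of $G$ and a chain of $H$. The workload in the next proof is the one used in \cite{SG}.

\begin{lemma}[Worst Workload]
\label{l:omega}
We have $\sup_t T(H,t)/T(G,t)=\omega(G,H)$.
\end{lemma}

\begin{proof}
For the lower bound, give duration $1$ to the tasks of such a set and let the other durations tend to $0$. For the upper bound, a chain of $H$ contains no antichain of $G$ larger than $\omega(G,H)$. By Dilworth's theorem \cite{Dilworth}, it is a union of at most $\omega(G,H)$ chains of $G$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}[Square Root Slowdown]
\label{t:sqrt}
For all $n$, $\sigma(n)\le\sqrt{2n}$.
\end{theorem}

\begin{proof}
Put $k=\lfloor\sqrt{2n}\rfloor$, and repeatedly remove a largest antichain from $G$. For some $i\in\{0,\dots,k\}$, the tasks left after $i$ removals contain no antichain larger than $k-i$. Indeed, otherwise $n\ge(k+1)+k+\dots+1>n$. Let $V_1$ be the set of removed tasks and $V_2$ the rest.

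Let $h(v)\le i$ be the largest number of tasks of $V_1$ on a chain ending with $v$. Define $H$ as a series of stages $0,\dots,i$. Stage $j$ first runs in parallel the tasks of $V_1$ with $h=j$. It then runs the tasks of $V_2$ with $h=j$ one at a time, in an order compatible with $G$.

If $u<_Gv$, then $h(u)\le h(v)$, with strict inequality when $v\in V_1$. So $H$ is an SP extension of $G$. Stage $0$ contains no task of $V_1$, so a chain of $H$ has at most $i$ tasks in $V_1$. An antichain of $G$ has at most $k-i$ tasks in $V_2$. Hence $\omega(G,H)\le k$.
\end{proof}

\subsection{Lower Bound for the Grid}

Let $\Gamma_k$ be the set $\{0,\dots,k-1\}^2$ with the coordinatewise order, the dependency graph of a wavefront computation. For now take $k=B^m$ with $B\ge2$, and fix an integer $1\le J\le m$ and an SP extension $H$ of $\Gamma_k$. We write the coordinates of a task in base $B$ as $x_1\cdots x_m$ and $y_1\cdots y_m$, most significant digit first.

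\begin{definition}[Types and Rich Types]
Let $p,q$ be incomparable in $\Gamma_k$, so that their two coordinates differ in opposite directions. The \emph{type} of $q$ seen from $p$ is $(\varepsilon,i,j)$. Here $\varepsilon$ is the sign of $x(q)-x(p)$, and $i$ and $j$ are the first positions at which the $x$-digits and the $y$-digits differ. The \emph{offset} of the type is $i-j$.

A type is \emph{rich} for $p$ if there are tasks $q,q'$ of this type, both incomparable with $p$ in $H$, such that $p\wedge q\ne p\wedge q'$.
\end{definition}

\begin{lemma}[Few Rich Types]
\label{l:rich}
Every task has at most $4m$ rich types.
\end{lemma}

\begin{proof}
Suppose that $(+,i,j)$ and $(+,i',j')$ are rich for $p$, with $i<i'$ and $j>j'$. Let $q$ and $q'$ have these respective types and be incomparable with $p$ in $H$. The first $i$ digits of $x(q')$ are those of $x(p)$, so $x(q')<x(q)$. The first $j'$ digits of $y(q)$ are those of $y(p)$, so $y(q')<y(q)$. Thus $q'$ precedes $q$, and Lemma~\ref{l:lca} gives $p\wedge q=p\wedge q'$. With $q'$ fixed, this holds for every choice of $q$. So $(+,i,j)$ is not rich, a contradiction.

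The pairs $(i,j)$ of the rich types of sign $+$ therefore form a chain in the coordinatewise order on $\{1,\dots,m\}^2$, and there are fewer than $2m$ of them. The sign $-$ is symmetric.
\end{proof}

\begin{definition}[Lines and Poor Tasks]
Let $0\le d<J$. A \emph{$d$-line} is a maximal set of tasks with the same digits $x_1,\dots,x_d$, the same digits $y_{m-d+1},\dots,y_m$, and the same sums $x_{d+j}+y_j$ for $1\le j\le m-d$. A task is \emph{$d$-poor} if it has at most $4m/J$ rich types of offset $d$.
\end{definition}

The $d$-lines partition the grid, and their number is at most $B^{2d}(2B)^{m-d}\le2^mB^{m+J}$. Two distinct tasks of a $d$-line first differ in $y$ at some position $j\le m-d$. They then first differ in $x$ at position $d+j$, in the opposite direction. So a $d$-line is an antichain of $\Gamma_k$, and the types within it have the form $(\pm,d+j,j)$. By Lemma~\ref{l:rich}, every task is $d$-poor for some $d$.

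\begin{lemma}[Parallelism Within a Line]
\label{l:line}
If a set $S$ of $d$-poor tasks of one $d$-line is an antichain of $H$, then $|S|\le8^mB^{4m/J}$.
\end{lemma}

\begin{proof}
Consider the prefix tree of the words $y_1\cdots y_{m-d}$ of the tasks of $S$. Its leaves correspond to these tasks. Call a task \emph{quiet at $j$} if neither $(+,d+j,j)$ nor $(-,d+j,j)$ is rich for it.

We claim that a node of depth $j-1$ has at most four children containing a task quiet at $j$. Pick one such task in each of these children, and let $R$ be the resulting set. Seen from $p\in R$, every other $q\in R$ has type $(\pm,d+j,j)$ and is incomparable with $p$ in $H$. So $p\wedge q$ takes at most two values. In the binary tree that the decomposition of $H$ induces on $R$, every leaf thus has depth at most $2$, and $|R|\le4$.

We can therefore walk down the prefix tree at random so that, at each node, each of these children has probability at least $1/8$ and every child has probability at least $1/(2B)$. A task of $S$ fails to be quiet at no more than $4m/J$ positions. So its leaf is reached with probability at least $8^{-m}B^{-4m/J}$. These events are disjoint, which gives the bound.
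\end{proof}

\begin{theorem}[Slowdown of the Grid]
\label{t:grid}
For all $k\ge2$,
\[ \sigma(\Gamma_k)\ge k\cdot2^{-17(\log_2k)^{2/3}}. \]
Hence $\sigma(n)\ge\sqrt n\cdot2^{-O((\log n)^{2/3})}$.
\end{theorem}

\begin{proof}
First let $k=B^m$. For a $d$-line $\Lambda$, let $h(\Lambda)$ be the size of a longest chain of $H$ inside it. Since $\Lambda$ is an antichain of the grid, $h(\Lambda)\le\omega(\Gamma_k,H)$. Grouping the tasks of $\Lambda$ by the size of the longest such chain ending with them partitions $\Lambda$ into $h(\Lambda)$ antichains of $H$. By Lemma~\ref{l:line}, $\Lambda$ has at most $h(\Lambda)\,8^mB^{4m/J}$ tasks that are $d$-poor. Summing over all $d$ and all $d$-lines,
\[ B^{2m}\le8^mB^{4m/J}\sum_{d,\Lambda}h(\Lambda). \]
The sum has at most $J\,2^mB^{m+J}$ terms, so the average of $h(\Lambda)$ is at least
\[ \frac{k}{J\,16^m\,B^{J+4m/J}}. \]
For $J=\ell$, $m=\ell^2$ and $B=2^\ell$, we have $k=2^{\ell^3}$ and this is at least $k\,2^{-10\ell^2}$.

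For general $k$, put $\ell=\lfloor(\log_2k)^{1/3}\rfloor$ and restrict $H$ to a subgrid of side $2^{\ell^3}\ge k\,2^{-7\ell^2}$. Lemma~\ref{l:omega} gives the first statement. For the second, take $k=\lfloor\sqrt n\rfloor$ and add isolated tasks.
\end{proof}

The lines do not depend on $H$, and the proof bounds the average of $h(\Lambda)$. So if $H$ is drawn from any distribution, some fixed line satisfies the same bound in expectation. The workload concentrated on that line shows that the lower bound also holds for the expected slowdown of randomized constructions.

\section{Other Results}

\subsection{Hardness of Finding the Best Extension}

No extension has a smaller span than $G$, so Theorem~\ref{t:upper} approximates the best SP extension within a factor $11/3$. There is no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}[Hardness]
\label{t:hard}
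Given a task graph of span $6$ with durations in $\{1,2,3\}$, it is NP-complete to decide whether it has an SP extension of span $6$. Hence approximating the minimum span of an SP extension within a factor below $7/6$ is NP-hard.
\end{theorem}

\begin{proof}
Membership in NP is clear, and the second statement follows from the first because spans are integers here. We reduce from 3-SAT. Each occurrence of a literal in a clause is a task of duration $1$. The other tasks are as follows.
\begin{itemize}
\item The \emph{early} tasks are a task $g$ of duration $3$ and, for each clause, tasks $u_0,u_1,u_2$ of duration $1$ and $u_3,e$ of duration $2$. We put $u_0<e$. If $o_1,o_2,o_3$ are the occurrences of the clause, we put $u_{i-1},u_i<o_i$.
\item The \emph{late} tasks are a task $g'$ of duration $3$ and, for each variable, tasks $v_0,v_1$ of duration $1$ and $v_2,e'$ of duration $2$. We put $e'<v_0$. The positive occurrences of the variable precede $v_0$ and $v_1$, and its negative occurrences precede $v_1$ and $v_2$.
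\end{itemize}
Finally, every early task precedes every late task. The span is $6$.

Given a satisfying assignment, put the early tasks and the false occurrences in a first part, and everything else in a second part. No dependency goes from the second part to the first. Each clause has a true occurrence, so no connected component of the first part contains both $e$ and $u_3$. Running the $u_i$ of a component in parallel, and then its other tasks in parallel, takes time at most $3$. Likewise, no component of the second part contains both $e'$ and $v_2$, and running its $v_i$ last takes time at most $3$. Composing the components in parallel and the two parts in series gives span $6$.

Conversely, let $H$ be an SP extension of span $6$. The graph is connected, so $H=H_1;H_2$. The chain $g<g'$ has duration $6$ and cannot lie within one part. So $g\in H_1$, $g'\in H_2$, and both parts have span $3$. Early tasks precede $g'$, so they lie in $H_1$. Similarly, late tasks lie in $H_2$.

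Suppose that the three occurrences of a clause lie in $H_1$. With $e,u_0,\dots,u_3$ they form a connected set, on which $H$ is a series composition $S_1;S_2$ of span at most $3$. The chains $u_0<e$ and $u_3<o_3$ have duration $3$, so each meets both $S_1$ and $S_2$. Then $u_3\in S_1$ and $e\in S_2$, and the span is at least $4$, a contradiction. So every clause has an occurrence in $H_2$.

Suppose that a positive occurrence $o$ and a negative occurrence $o'$ of one variable lie in $H_2$. The same argument applies to the connected set $\{e',v_0,o,v_1,o',v_2\}$ and the chains $e'<v_0$ and $o'<v_2$, and gives a contradiction. So the literals occurring in $H_2$ can all be made true, and they satisfy the formula.
\end{proof}

\subsection{Estimated Durations}

Theorem~\ref{t:upper} does not need exact durations. Suppose that $H$ is built from estimates $t$, and that the actual workload $t'$ satisfies $t\le t'\le\rho\,t$. Then
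\[ T(H,t')\le\rho\,T(H,t)\le\tfrac{11}3\,\rho\,T(G,t)\le\tfrac{11}3\,\rho\,T(G,t'). \]
Knowing every duration up to a constant factor thus lowers the worst-case slowdown from $n^{1/2-o(1)}$ to a constant.

\begin{thebibliography}{10}

\bibitem{ABI}
J.~Augustine, S.~Banerjee, and S.~Irani.
Strip packing with precedence constraints and strip packing with release times.
\emph{Theoretical Computer Science}, 410:3792--3803, 2009.

\bibitem{dBE}
N.~G. de Bruijn and P.~Erd\H{o}s.
Sequences of points on a circle.
\emph{Indagationes Mathematicae}, 11:46--49, 1949.

\bibitem{Dilworth}
R.~P. Dilworth.
A decomposition theorem for partially ordered sets.
\emph{Annals of Mathematics}, 51(1):161--166, 1950.

\bibitem{GGC}
A.~Gonz\'alez-Escribano, A.~J.~C. van Gemund, and V.~Carde\~noso-Payo.
Performance implications of synchronization structure in parallel programming.
\emph{Parallel Computing}, 35(8--9):455--474, 2009.

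\bibitem{PSR}
L.~Perotin, H.~Sun, and P.~Raghavan.
A new algorithm for online scheduling of rigid task graphs with near-optimal competitive ratio.
In \emph{ACM Symposium on Parallelism in Algorithms and Architectures}, 2025.

\bibitem{Salamon}
A.~Z. Salamon.
\emph{Task Graph Performance Bounds Through Comparison Methods}.
Master's dissertation, University of the Witwatersrand, 2001.

\bibitem{SG}
A.~Z. Salamon and V.~Galpin.
Bounds on series-parallel slowdown.
arXiv:0904.4512, 2009.

\bibitem{SG10}
A.~Z. Salamon and V.~Galpin.
Performance loss between concept and keyboard.
In \emph{Workshop on Exploiting Concurrency Efficiently and Correctly}, 2010.

\bibitem{VTL}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler.
The recognition of series parallel digraphs.
\emph{SIAM Journal on Computing}, 11(2):298--313, 1982.

\bibitem{vanGemund}
A.~J.~C. van Gemund.
The importance of synchronization structure in parallel program optimization.
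In \emph{ACM International Conference on Supercomputing}, 1997.

\end{thebibliography}
\end{document}
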